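\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Compactness for the CR Yamabe Problem]{A Short Proof of Compactness in Dimension Five for the CR Yamabe Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the compactness theorem of Afeltra, Ho and Pinamonti: on a compact strictly pseudoconvex CR five-manifold with positive CR Yamabe constant and positive $p$-mass, the positive solutions of
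\[
L_\theta u=u^p,\qquad 1<p_0\le p\le 2,
\]
form a compact set. The sign of the mass is needed only where the Chern tensor vanishes. We subtract the highest bubble from a solution and test the equation against a single function. Everything away from that bubble then contributes with a favourable sign, so the analysis of isolated and isolated simple blow-up points is not needed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Yamabe problem} asks for metrics of constant scalar curvature in a given conformal class on a closed manifold. Schoen conjectured that, apart from the class of the round sphere, the normalized solutions form a compact set. Given the positive mass theorem, this was proved up to dimension $7$ by Marques \cite{M} and by Li and Zhang \cite{LZ}, and up to dimension $24$ by Khuri, Marques and Schoen \cite{KMS}. It fails from dimension $25$ on \cite{B,BM}.

On a compact strictly pseudoconvex CR manifold $(M,J,\theta)$ of dimension $2n+1$, the corresponding equation is
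\[
L_\theta u=u^{1+\frac2n},\qquad L_\theta=-\Big(2+\frac2n\Big)\Delta_b+R,
\]
where $R$ is the Webster scalar curvature. Existence is due to Jerison and Lee \cite{JL1,JL2} and to Gamara and Yacoub \cite{G,GY}. Afeltra \cite{A} proved compactness in dimension three when the CR Yamabe constant and the $p$-mass are positive. Afeltra, Ho and Pinamonti \cite[Theorem 1.3]{AHP} obtained the same result in dimension five, assuming that the $p$-mass $m_q$ is positive at every point $q$. We give a short proof of their theorem, in the following form. Here $S$ is the Chern tensor, $\Gamma^{k,\alpha}$ is the Folland--Stein H\"older space, and
\[
\mathcal M_p=\{u>0: L_\theta u=u^p\}.
\]

\begin{theorem}\label{main}
Let $(M,J,\theta)$ be a compact strictly pseudoconvex CR manifold of dimension five with positive CR Yamabe constant. Assume that $m_q>0$ at every point $q$ where $S(q)=0$. Given $p_0\in(1,2]$ and $k\in\mathbb N$, there is a constant $C$ such that
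\[
C^{-1}\le u\le C,\qquad \|u\|_{\Gamma^{k,\alpha}}\le C
\]
for all $u\in\bigcup_{p_0\le p\le2}\mathcal M_p$ and all $\alpha\in(0,1)$. Moreover, this union is compact in $\Gamma^{k,\alpha}$.
\end{theorem}

The proof in \cite{AHP} follows Schoen's scheme, in the version of \cite{M}. It uses a Pohozaev identity, sharp pointwise bounds and symmetry estimates at isolated simple blow-up points. It then shows that $S$ vanishes at such points, that isolated blow-up points are simple, and that there are finitely many blow-up points. (The equivariant noncompactness theorem in \cite{AHP} is a separate result, which we do not discuss.)

Ahmedou, Tang, Wang and Zhang \cite{ATWZ} recently proved compactness in all dimensions $2n+1\ge5$ under nonvanishing conditions on $S$ and its derivatives. In dimension five their condition is that $S$ has no zeros. They work at a global maximum, as we do. They then construct corrected bubbles and use a Pohozaev identity and a second rescaling to extend a pointwise decay estimate to a ball of fixed size.

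We need no decay estimate for the solutions and no information on their other concentration points. After a normalization, a blowing-up solution satisfies $Lu=u^2+f$ with $f\ge0$. Let $\Phi$ be the bubble at its maximum, let $\e$ be the scale of $\Phi$, and put $w=u-\Phi$, $\Psi=\e\de_\e\Phi$ and $\zeta=L^{-1}(2\Phi\Psi)$. Testing the equation against $\zeta$ gives
\begin{equation}\label{intro}
D+\int_M(w^2+f)\,\zeta=2\int_M\Phi\,w\,(\Psi-\zeta).
\end{equation}
The number $D$ depends only on $\Phi$, and it is positive because of the Chern tensor or of the mass. By the maximum principle, $\zeta$ is positive outside a ball of radius $2\e$. So whatever $u$ does outside that ball has the same sign as $D$, and it also absorbs the right-hand side of \eqref{intro}. It follows that $w$, suitably normalized, converges to a nonzero solution of the linearized equation. This contradicts the choice of the centre and the scale of $\Phi$.

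The closest precedent for this use of positivity is the work of J.~Li \cite{Li} on entire solutions on the Heisenberg group. He shows without any energy bound that the bubbles are isolated among such solutions. His tools are the convexity remainder of the nonlinearity, which is $w^2$ when $n=2$, and its moments against the Jacobi fields. Identity \eqref{intro} is a curved and subcritical counterpart of one of his moment identities.

Several other ideas are borrowed. Projected bubbles and their scale derivatives go back to Bahri \cite{Ba} and Rey \cite{R}. Normalizing an error so that it converges to a Jacobi field is familiar from \cite{M}. Averaging over the unitary group comes from \cite{JL2}, and our variational treatment of the mass is in the spirit of Hermann and Humbert \cite{HH}. Besides linear theory, we quote only the Liouville theorems of \cite{MO,FV} and the normal coordinates and energy expansion of \cite{JL2}.

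\medskip
\textbf{Organization of the paper:}
Section \ref{prelim} states the results that we quote and recalls the definition of the $p$-mass. Section \ref{comp} contains the estimates on $\zeta$ and $D$, the blow-up argument and the proof of Theorem \ref{main}. In the Appendix we derive the formula for the $p$-mass used there.

\section{Preliminaries}\label{prelim}

We refer to \cite{DT} for the basic notions of CR geometry. From now on $n=2$, and $M$ is smooth, closed and connected, with positive CR Yamabe constant. We write $dV=\theta\wedge(d\theta)^2$, $\Delta_b=\operatorname{div}\nabla_b$ and $L_\theta=-3\Delta_b+R$. For a smooth function $\kappa>0$,
\begin{equation}\label{cov}
L_{\kappa\theta}(\phi/\kappa)=\kappa^{-2}L_\theta\phi .
\end{equation}

We use the interior subelliptic estimates of \cite{FS} (see \cite[Section 5]{JL1}), which hold uniformly along a smoothly convergent sequence of structures. Let $d$ be the Carnot--Carath\'eodory distance. Balls of radius $r\le1$ have volume comparable to $r^6$. The operator $L=L_\theta$ is positive definite, so it satisfies the weak maximum principle on every domain. Its Green kernel is positive and satisfies (see \cite{SC,NSW})
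\begin{equation}\label{green}
C^{-1}d(x,y)^{-4}\le \mathcal G(x,y)\le C\,d(x,y)^{-4}.
\end{equation}
Consequently, if $\varrho=\e+d(q,\cdot)$ with $0\le\e\le1$, then
\begin{equation}\label{conv}
L^{-1}(\varrho^{-b})\le C_b\,\varrho^{2-b}\qquad\text{for }2<b<6 .
\end{equation}
To see this, split the integral according to whether $d(x,y)\le\varrho(x)/2$ or not. In the first region $\varrho(y)\ge\varrho(x)/2$, and in the second $5d(x,y)\ge\varrho(x)+\varrho(y)$.

\subsection{The Heisenberg group}
On $\H^2=\C^2\times\R$ we use the coordinates $x=(z,t)$, the contact form $\mathring\theta=dt+i\sum(z^\alpha d\bar z^\alpha-\bar z^\alpha dz^\alpha)$, its volume form $dx$, and the operator $\mathring L=L_{\mathring\theta}$. We set $\delta_\e(z,t)=(\e z,\e^2t)$, $|x|=(|z|^4+t^2)^{1/4}$ and $B_r=\{|x|<r\}$. The bubbles
\[
U_\e=\frac{12\,\e^2}{t^2+(\e^2+|z|^2)^2},\qquad U=U_1,
\]
solve $\mathring LU_\e=U_\e^2$, and $\e^{-2}U_\e\to\Gamma:=12|x|^{-4}$ as $\e\to0$.

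\begin{theorem}[Ma--Ou \cite{MO}, Flynn--V\'etois \cite{FV}]\label{liouville}
Let $1<p\le2$ and let $u$ be a bounded positive solution of $\mathring Lu=u^p$ on $\H^2$. Then $p=2$ and $u$ is a left translate of some $U_\e$.
\end{theorem}

We need the nondegeneracy of $U$, proved in the energy space by Malchiodi and Uguzzoni \cite{MU}, in the following form.

\begin{lemma}\label{nondeg}
Let $W\in C^\infty(\H^2)$ satisfy $\mathring LW=2UW$ and $\int UW^2dx<\infty$. If $W(0)=0$ and $dW(0)=0$, then $W=0$.
\end{lemma}

\begin{proof}
The Cayley transform identifies $(\H^2,U\mathring\theta)$ with the standard sphere $S^5$ of Webster curvature $1$, with a point $P$ removed. Let $L_{S^5}$ be its conformal sub-Laplacian. By \eqref{cov}, $\psi=W/U$ lies in $L^2(S^5)$ and solves $L_{S^5}\psi=2\psi$ away from $P$.

Let $\phi$ be smooth, and let $\chi_r$ be a standard cut-off at $P$ of radius $r$. Then $(L_{S^5}-2)(\chi_r\phi)$ is $O(r^{-2})$ on a set of volume $O(r^6)$, so it tends to $0$ in $L^2$. Hence the equation holds across $P$.

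On spherical harmonics of bidegree $(j,k)$ the operator $L_{S^5}$ equals $(j+1)(k+1)$, see \cite{F}. So $\psi$ is the restriction of a real linear function on $\C^3$. It vanishes with its differential at a point of $S^5$, and therefore it is zero.
\end{proof}

\subsection{CR normal coordinates}
Give weight $2$ to the components of the Tanaka--Webster curvature and torsion. Each horizontal covariant derivative adds $1$ to the weight, and each Reeb derivative adds $2$. By a \emph{polynomial of weight $k$} we mean a universal polynomial in these components at a point $q$, homogeneous of weight $k$. The group $\mathrm U(2)$ acts on such polynomials by changing the unitary frame at $q$.

\begin{theorem}[Jerison--Lee \cite{JL2}]\label{JL}
For each $q\in M$ there is a \emph{normalized} contact form $\theta_q=\kappa_q\theta$. The one-jet of $\kappa_q$ at $q$ can be prescribed, and the higher Taylor coefficients are then found recursively by solving linear equations. In pseudohermitian normal coordinates for $\theta_q$ centred at $q$, called \emph{CR normal coordinates}, the following hold.
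\begin{enumerate}
\item[(a)] Expand $\theta_q$, the radially parallel coframe $\theta^\alpha$ and its connection forms $\omega_\beta{}^\alpha$ in Taylor series graded by the dilations. The leading terms are those of $\H^2$, and the terms of relative order $k$ have as coefficients polynomials of weight $k$.
\item[(b)] At $q$ the Ricci tensor and the torsion vanish, so polynomials of weight $2$ are linear in $S(q)$. The $\mathrm U(2)$-invariant polynomials of weights $1,2,3$ vanish, and those of weight $4$ are universal multiples of $|S(q)|^2$.
\item[(c)] Let $\Phi=\chi U_\e$, where $\chi=\chi(|x|)$ is a fixed cut-off equal to $1$ near $q$. There is a universal constant $c_*>0$ such that, as $\e\to0$,
\[
\frac{\int\Phi L_{\theta_q}\Phi\,dV_{\theta_q}}{\big(\int\Phi^3dV_{\theta_q}\big)^{2/3}}
=\Big(\int_{\H^2}U^3dx\Big)^{1/3}\Big(1-c_*|S(q)|^2\e^4\log\frac1\e\Big)+O(\e^4).
\]
\end{enumerate}
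\end{theorem}

The normalization is that of \cite[Theorem 3.1]{JL2}, imposed to order at least four. Part (a) is \cite[Proposition 2.5]{JL2}. Part (b) is \cite[Proposition 3.12]{JL2} together with the description of unitary invariants as complete contractions, as in Section 4 of that paper. Part (c) is its main expansion for $n=2$. The choice of $\chi$ affects only the term $O(\e^4)$.

Suppose that a normalized form $\theta_{\bar q}$ is given. Applying the recursion to $\theta_{\bar q}$ at nearby points, with trivial one-jet, extends it to a family $\theta_q=\kappa_q\theta$ that is smooth in $q$ and satisfies
\begin{equation}\label{jet}
(\kappa_q/\kappa_{\bar q})(q)=1,\qquad d(\kappa_q/\kappa_{\bar q})(q)=0 .
\end{equation}
We choose the frames, and hence the coordinates, smoothly in $q$ as well.

\subsection{The $p$-mass}
We recall the definition from \cite{CMY,CC}. Let $G$ be the Green function of $L_{\theta_q}$ with pole $q$, scaled so that $G/\Gamma\to1$ at $q$. The blow-up at $q$ is $M\setminus\{q\}$ with the contact form $\hat\theta=G\theta_q$. Its coordinates at infinity are given by the CR inversion $(z,\xi)\mapsto(z/\xi,-1/\xi)$, where $\xi=t+i|z|^2$. The coframe adapted to them is obtained by multiplying $G^{1/2}(\theta^\alpha+i(\log G)^{,\alpha}\theta_q)$ by the unitary matrix
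\begin{equation}\label{rotation}
\frac{|\xi|}{\xi}\Big(I-\frac{2i}{\xi}\,z\bar z^{\,T}\Big),\qquad\text{whose determinant is } e^{-4i\arg\xi}.
\end{equation}
This matrix is the unitary part of the horizontal differential of the inversion. If $\hat\omega_\beta{}^\alpha$ are the connection forms of the resulting coframe, then
\begin{equation}\label{defmass}
m_q=\lim_{r\to0}\,2i\oint_{\de(M\setminus B_r)}\hat\omega_\gamma{}^\gamma\wedge\hat\theta\wedge d\hat\theta .
\end{equation}
Other scalings of $G$ multiply $m_q$ by a positive constant. We use $m_q$ only when $S(q)=0$, and the Appendix shows that the limit then exists.

\section{Compactness}\label{comp}

\subsection{The test function}\label{test}
Fix $\bar q\in M$ and a normalized form $\theta_{\bar q}$. If $S(\bar q)=0$, take the form with which $m_{\bar q}$ is computed. Let $q$ be close to $\bar q$ and let $\e>0$ be small. In this subsection $L$ and $dV$ refer to $\theta_q$, and we work in CR normal coordinates at $q$, where $dV=v\,dx$. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $q$ or $\e$.

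Fix a small $r_0>0$ and a cut-off $0\le\chi(|x|)\le1$ that equals $1$ on $B_{r_0}$ and is supported in $B_{2r_0}$. Define
\begin{gather*}
\Phi=\chi U_\e,\qquad \Psi=\e\de_\e\Phi,\qquad e=L\Phi-\Phi^2,\qquad e'=\e\de_\e e=L\Psi-2\Phi\Psi,\\
\zeta=L^{-1}(2\Phi\Psi)=\Psi-L^{-1}e',\qquad D=-\int_Me\,\zeta\,dV .
\end{gather*}
We measure sizes by
\[
s=|S(q)|,\qquad\varrho=\e+d(q,\cdot),\qquad \sigma=\e^2\varrho^{-4},\qquad \eta^2=\e^4(s^2+\e).
\]
In the chart, $\varrho$ is comparable to $\e+|x|$. A direct computation gives
\begin{equation}\label{Psi}
\Psi=2\Phi\,\frac{|x|^4-\e^4}{t^2+(\e^2+|z|^2)^2},\qquad
\Phi+|\Psi|\lesssim\sigma,\qquad|\Psi-2\Phi|\lesssim\e^4\varrho^{-6}.
\end{equation}
Since $\int_M\varrho^{-b}dV\lesssim\e^{6-b}$ for $b>6$, we also have
\begin{equation}\label{eta}
\e^6\int_M\big(s^2\varrho^{-8}+\varrho^{-7}\big)dV\lesssim\eta^2,
\qquad\text{and so}\qquad
\e^6\int_M(s+\varrho)^2\varrho^{-8}dV\lesssim\eta^2 .
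\end{equation}
We write $\av{\cdot}$ for the average of a function over the rotations $(z,t)\mapsto(gz,t)$, $g\in\mathrm U(2)$. The functions $\Phi$ and $\Psi$ are invariant under these rotations.

\begin{lemma}\label{error}
The following estimates hold.
\begin{enumerate}
\item[(i)] $|e|\lesssim\e^2(s+\varrho)\varrho^{-4}$ and $|e'-2e|\lesssim\e^4(s+\varrho)\varrho^{-6}$.
\item[(ii)] $\av v=1+O(|x|^4)$ and $\e^{-2}\av{ve}=s^2\chi E+h$, where $E=E(\e,x)$ does not depend on $q$, $|E|\lesssim\varrho^{-2}$ and $|h|\lesssim\varrho^{-1}$.
\item[(iii)] $\e^4e\circ\delta_\e=O(\eta)$ in $C^k(B_\ell)$, for all fixed $k$ and $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $B_{r_0}$ the function $\e^{-2}e$ is smooth in $(\e^2,x)$ and $\varrho\ge c$, so the estimates are clear there. By Theorem \ref{JL}(a),
\[
vL=\mathring L+P_2+P_3+P_4+P_*,\qquad v=1+v_2+v_3+v_4+O(|x|^5).
\]
Here $v_k$ is homogeneous of degree $k$, the differential operator $P_k$ raises homogeneity by $k-2$, and the coefficients of both are polynomials of weight $k$. The remainder $P_*$ is a finite sum of terms $a_I(x)\de^I$ with $a_I$ smooth and $a_I=O(|x|^{3+\|I\|})$, where $\|I\|$ counts each $t$-derivative twice.

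The function $\phi=\e^{-2}U_\e$ is smooth in $(\e^2,x)\ne(0,0)$. It is homogeneous of degree $-4$ under $(\e,x)\mapsto(\lambda\e,\delta_\lambda x)$. On $B_{r_0}$ we therefore have
\begin{equation}\label{expansion}
\e^{-2}ve=(vL-\mathring L)\phi-(v-1)\e^2\phi^2=E_2+E_3+E_4+O(\varrho^{-1}),
\end{equation}
where $E_k=P_k\phi-v_k\e^2\phi^2$ is homogeneous of degree $k-6$. By Theorem \ref{JL}(b), $P_2$ and $v_2$ are linear in $S(q)$. This gives the first bound in (i). For the second, note that
\[
e'-2e=2\e^4\,\frac{\de(\e^{-2}e)}{\de(\e^2)},
\]
and that this derivative lowers the degrees of $\phi$ and $\e^2\phi^2$ by two.

Rotating the frame at $q$ rotates the coordinate $z$. Hence, at each fixed $(\e,x)$, the averages $\av{E_k}$ and $\av{v_k}$ are invariant polynomials of weight $k$. So (ii) follows from \eqref{expansion} and Theorem \ref{JL}(b).

Finally, after dilation by $\e$ the coefficients of $vL-\mathring L$ and the function $v-1$ are $O(s\e^2+\e^3)$ in $C^k(B_\ell)$. This proves (iii).
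\end{proof}

\begin{lemma}\label{zeta}
We have
\begin{equation}\label{zetaPsi}
|L^{-1}e|+|\zeta-\Psi|\lesssim\e^2(s+\varrho)\varrho^{-2},\qquad\int_M\sigma(\zeta-\Psi)^2dV\lesssim\eta^2 .
\end{equation}
Moreover, there is $c>0$ such that $\zeta\ge c\,\sigma$ on $M\setminus B_{2\e}$ for all small $\e$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{error}(i) and \eqref{conv} with $b=3,4$. The second then follows from \eqref{eta}.

In particular $|\zeta-\Psi|\lesssim1$. By \eqref{Psi} and \eqref{green}, it follows that $\zeta>c\,\e^2\mathcal G(q,\cdot)$ on $\de B_{2\e}$ for small $\e$, where $\mathcal G$ is the Green kernel of $L$. Outside $B_{2\e}$ we have $L\zeta=2\Phi\Psi\ge0$. The maximum principle extends the inequality to $M\setminus B_{2\e}$, and \eqref{green} concludes the proof.
\end{proof}

Suppose for a moment that $q=\bar q$ and $S(\bar q)=0$. Set $e_0=L(\chi\Gamma)$ on $M\setminus\{\bar q\}$. Letting $\e\to0$ in Lemma \ref{error} gives
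\begin{equation}\label{e0}
|e_0|\lesssim|x|^{-3},\qquad|\av{ve_0}|\lesssim|x|^{-1}.
\end{equation}
In the Appendix we check that the definition \eqref{defmass} amounts to
\begin{equation}\label{mass}
\frac32\,m_{\bar q}=\int_Me_0\,L^{-1}e_0\,dV-\int\av{ve_0}\,\chi\Gamma\,dx .
\end{equation}
The next proposition is the only place where the hypothesis on the mass is used.

\begin{prop}\label{D}
Assume that either $S(\bar q)\ne0$, or $S(\bar q)=0$ and $m_{\bar q}>0$. Then $D/\eta^2\to+\infty$ as $q\to\bar q$ and $\e\to0$.
\end{prop}

\begin{proof}
Since $L$ is symmetric,
\[
D=2\int_Me\,(L^{-1}e-\Phi)\,dV-\int\av{ve}(\Psi-2\Phi)\,dx+\int_M(e'-2e)\,L^{-1}e\,dV .
\]
The last two integrals are $O(\eta^2)$, by Lemma \ref{error} together with \eqref{Psi}, \eqref{eta} and \eqref{zetaPsi}. By Lemma \ref{error}(ii),
\begin{equation}\label{ePhi}
\e^{-4}\int_Me\,\Phi\,dV=s^2K(\e)+\int h\,\e^{-2}\Phi\,dx,\qquad K(\e)=\int\chi E\,\e^{-2}\Phi\,dx .
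\end{equation}
The function $K$ does not depend on $q$, and $|h\,\e^{-2}\Phi|\lesssim|x|^{-5}$ is integrable. Thus
\begin{equation}\label{Dformula}
\frac{D}{2\e^4}=-s^2K(\e)+\e^{-4}\int_Me\,L^{-1}e\,dV-\int h\,\e^{-2}\Phi\,dx+O(s^2+\e),
\end{equation}
where the second term is nonnegative and the third is bounded.

If $S$ vanishes identically near $\bar q$, the term $s^2K$ is absent. Otherwise, fix one nearby point $q$ with $S(q)\neq0$. Since $\av v=1+O(|x|^4)$, we have $\int\Phi^3dV=\int U^3dx+O(\e^4)$. So at that point Theorem \ref{JL}(c) gives
\[
\e^{-4}\int_Me\,\Phi\,dV=\e^{-4}\int_M(\Phi L\Phi-\Phi^3)\,dV\longrightarrow-\infty .
\]
By \eqref{ePhi}, $K(\e)\to-\infty$. In both cases $-s^2K(\e)\ge0$ for small $\e$.

If $S(\bar q)\ne0$, then \eqref{Dformula} shows that $\e^{-4}D\to+\infty$, while $\eta^2\lesssim\e^4$. This proves the claim in that case.

Now let $S(\bar q)=0$, so that $s\to0$ and $\eta^2=o(\e^4)$. For $x\neq0$ we have $h\to\av{ve_0}$ and $\e^{-2}\Phi\to\chi\Gamma$. By dominated convergence,
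\[
\int h\,\e^{-2}\Phi\,dx\longrightarrow\int\av{ve_0}\,\chi\Gamma\,dx .
\]
The functions $\e^{-2}e$ converge to $e_0$ on $M\setminus\{\bar q\}$ and are bounded in $L^{4/3}$, so they converge in $L^1$. Since $L$ is positive, every $\psi\in C^\infty(M)$ satisfies
\[
\e^{-4}\int_Me\,L^{-1}e\,dV\ge2\int_M\e^{-2}e\,\psi\,dV-\int_M\psi L\psi\,dV .
\]
We pass to the limit and then take the supremum over $\psi$. By \eqref{e0}, $e_0\in L^{3/2}$, which embeds in the dual of the energy space. The supremum is therefore $\int e_0L^{-1}e_0\,dV$. Now \eqref{Dformula} and \eqref{mass} give
\[
\liminf\e^{-4}D\ge3m_{\bar q}>0 .\qedhere
\]
\end{proof}

\subsection{Blow-up analysis}
Suppose that $u_i\in\mathcal M_{p_i}$, with $p_i\in[p_0,2]$, and that
\[
M_i=\max_Mu_i=u_i(y_i)\to\infty .
\]
We pass to subsequences without further mention. Let $y_i\to\bar q$ and $\tau_i=2-p_i$. Take the forms $\theta_q=\kappa_q\theta$ near $\bar q$ as in Subsection \ref{test}.

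\begin{lemma}\label{blowup}
We have $\tau_i\to0$, and there are $q_i\to\bar q$ and $\e_i\to0$ with the following properties. The function $\tilde u_i=M_i^{-\tau_i}u_i/\kappa_{q_i}$ solves
\begin{equation}\label{equation}
L_{\theta_{q_i}}\tilde u_i=\tilde u_i^2+f_i\quad\text{on }M,\qquad f_i\ge0 .
\end{equation}
In CR normal coordinates at $q_i$, set $\hat u_i=\e_i^2\tilde u_i\circ\delta_{\e_i}$ and $\hat f_i=\e_i^4f_i\circ\delta_{\e_i}$. Then $\hat u_i(0)=U(0)$, $d\hat u_i(0)=0$, and
\begin{equation}\label{limits}
\hat u_i\to U,\qquad\hat f_i=\tau_i\Big(U^2\log\frac{12}{U}+o(1)\Big)\qquad\text{in }C^\infty_\loc(\H^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_i=(12/M_i)^{(p_i-1)/2}$, which tends to $0$. Work in pseudohermitian normal coordinates for $\theta$ at $y_i$. The functions $12M_i^{-1}u_i\circ\delta_{\lambda_i}$ attain their maximum $12$ at the origin. They solve the equation with exponent $p_i$ for structures converging smoothly to that of $\H^2$. By the interior estimates and the strong maximum principle, they converge in $C^\infty_\loc$ to a bounded positive entire solution. Theorem \ref{liouville} shows that $\tau_i\to0$ and that the limit is $U$.

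Since $U$ has a strict maximum at the origin, $u_i/\kappa_{\bar q}$ has a local maximum point $q_i$ with $d(q_i,y_i)=o(\lambda_i)$ and $u_i(q_i)/M_i\to1$. By \eqref{jet}, $d\tilde u_i(q_i)=0$. By \eqref{cov}, equation \eqref{equation} holds with
\[
f_i=\big((M_i/u_i)^{\tau_i}-1\big)\tilde u_i^2 .
\]
This function is nonnegative because $M_i$ is the global maximum of $u_i$.

Define $\e_i\to0$ by $\tilde u_i(q_i)=12\e_i^{-2}$. Then $(u_i/M_i)\circ\delta_{\e_i}=k_i\hat u_i/12$, where $k_i\to1$ in $C^\infty_\loc$. Hence $\hat u_i\le12/k_i$, and the rescaled equation has right-hand side $(12/k_i)^{\tau_i}\hat u_i^{p_i}$. The argument of the first paragraph now gives $\hat u_i\to U$. The expansion of $\hat f_i$ follows from the formula for $f_i$.
\end{proof}

\begin{prop}\label{bound}
Under the hypotheses of Theorem \ref{main}, the set $\bigcup_{p_0\le p\le2}\mathcal M_p$ is bounded in $C^0(M)$.
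\end{prop}

\begin{proof}
Suppose not, and apply Lemma \ref{blowup}. We use the notation of Subsection \ref{test} with $q=q_i$ and $\e=\e_i$, and drop the index $i$. The function $w=\tilde u-\Phi$ satisfies
\[
Lw=2\Phi w+w^2+f-e .
\]
Multiply by $\zeta$, integrate, and use $L\zeta=2\Phi\Psi$. This gives
\begin{equation}\label{identity}
D+\int_Mw^2\zeta\,dV+\int_Mf\zeta\,dV=2\int_M\Phi\,w\,(\Psi-\zeta)\,dV .
\end{equation}

Put $N=\int_M\sigma w^2dV$. By the Cauchy--Schwarz inequality and \eqref{zetaPsi}, the right-hand side of \eqref{identity} is at most $C\eta N^{1/2}$. We have $\zeta\ge c\sigma$ outside $B_{2\e}$ by Lemma \ref{zeta}, and $|\zeta|\lesssim\sigma$ inside. Hence
\[
\int_Mw^2\zeta\,dV\ge cN-C\int_{B_{2\e}}\sigma w^2dV .
\]

To treat the term with $f$, let $\dot U=\de_\e U_\e|_{\e=1}$. By scaling, $\int U_\e^3dx$ is constant and $\int U_\e^3\log U_\e\,dx=\int U^3\log U\,dx-2\log\e\int U^3dx$. Differentiating both relations at $\e=1$ yields
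\[
\int_{\H^2}U^2\dot U\log\frac{12}U\,dx=\frac23\int_{\H^2}U^3dx>0 .
\]
Fix $\ell\ge2$ so large that the integral on the left, taken over $B_\ell$ only, is still positive. Outside $B_{\ell\e}$ we have $f\zeta\ge0$. Also $\e^2\zeta\circ\delta_\e\to\dot U$ uniformly on $B_\ell$, by \eqref{zetaPsi}. So \eqref{limits} gives $\int_Mf\zeta\,dV\ge c\tau$.

By Proposition \ref{D}, $D$ is eventually positive, and $\Lambda=(D+N+\tau)^{1/2}$ satisfies $\eta=o(\Lambda)$. Thus $\eta N^{1/2}=o(\Lambda^2)$, and \eqref{identity} becomes
\begin{equation}\label{core}
\Lambda^2\lesssim\int_{B_{2\e}}\sigma w^2dV .
\end{equation}

Now set $W_i=\Lambda^{-1}\e^2w\circ\delta_\e=\Lambda^{-1}(\hat u_i-U)$ on $B_{r_0/\e}$. From $N\le\Lambda^2$ and \eqref{core} we get
\begin{equation}\label{W}
\int_{B_{r_0/\e}}UW_i^2\,dx\le C,\qquad\int_{B_2}W_i^2\,dx\ge c .
\end{equation}
If $L_i\to\mathring L$ denotes the rescaled operator, then
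\[
L_iW_i=(\hat u_i+U)W_i+\Lambda^{-1}\big(\hat f_i-\e^4e\circ\delta_\e\big).
\]
By \eqref{limits} and Lemma \ref{error}(iii), the last term is $O((\tau+\eta)/\Lambda)$ in $C^k_\loc$ for every $k$. It tends to $0$, because $\tau/\Lambda\le\tau^{1/2}$ and $\eta=o(\Lambda)$.

By \eqref{W} and the interior estimates, $W_i$ converges in $C^\infty_\loc$ to a solution $W$ of $\mathring LW=2UW$, with $W\ne0$ and $\int UW^2dx<\infty$. By Lemma \ref{blowup}, $W(0)=0$ and $dW(0)=0$. This contradicts Lemma \ref{nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{bound} gives $u\le C$, and the subelliptic estimates then give a uniform H\"older bound. From $u=L_\theta^{-1}(u^p)$ we get $\max u\le C(\max u)^p$, so $\max u\ge c$ because $p\ge p_0>1$. Together with the H\"older bound, this gives $\int u^pdV\ge c$. Hence $u\ge c$ by \eqref{green}.

With $u$ bounded above and below, the Schauder estimates bound all its derivatives uniformly. Therefore every sequence of solutions has a subsequence converging in $C^\infty$. The limit is a positive solution for the limiting exponent.
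\end{proof}

\appendix
\section{The formula for the mass}

We prove \eqref{mass}. Let $q=\bar q$ and $S(q)=0$, write $\theta$ for $\theta_q$, and put $\Omega_r=M\setminus B_r$.

Letting $\e\to0$ in $\e^{-2}L\Phi=\e^{-2}\Phi^2+\e^{-2}e$ shows that the distribution $L(\chi\Gamma)$ is $e_0$ plus a point mass $a=\int U^2dx$ at $q$. Therefore
\[
G=\chi\Gamma+g,\qquad g=-L^{-1}e_0 .
\]
By \eqref{e0}, \eqref{conv} and the rescaled interior estimates, $|g|\lesssim|x|^{-1}$ and $|\nabla_bg|\lesssim|x|^{-2}$ near $q$. So near $q$ we have
\begin{equation}\label{X}
G/\Gamma=1+O(|x|^3),\qquad X:=\Gamma\nabla_bG-G\nabla_b\Gamma=O(|x|^{-6}).
\end{equation}
Since $LG=0$ on $\Omega_r$, Green's formula gives
\begin{equation}\label{flux}
\lim_{r\to0}\oint_{\de\Omega_r}\iota_XdV=\frac13\lim_{r\to0}\int_{\Omega_r}Ge_0\,dV
=\frac13\Big(\int\av{ve_0}\chi\Gamma\,dx-\int_Me_0L^{-1}e_0\,dV\Big).
\end{equation}
It remains to show that $m_q$ is $-2$ times this limit.

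Replacing $\theta$ by $G\theta$ adds $2(\de_b-\bar\de_b)\log G$ to $\omega_\gamma{}^\gamma$, modulo $\theta$; see \cite{Lee}. The rotation \eqref{rotation} adds $4i\,d\arg\xi$. Thus, modulo $\theta$,
\[
\hat\omega_\gamma{}^\gamma\equiv\beta+2(\de_b-\bar\de_b)\log\frac G\Gamma,\qquad
\beta=\omega_\gamma{}^\gamma+2(\de_b-\bar\de_b)\log\Gamma+4i\,d\arg\xi .
\]
We also have $\hat\theta\wedge d\hat\theta=G^2\theta\wedge d\theta$, and $\iota_{\nabla_b\phi}dV=-2i(\de_b-\bar\de_b)\phi\wedge\theta\wedge d\theta$ for every real function $\phi$. The integrand in \eqref{defmass} is therefore
\begin{equation}\label{integrand}
2i\,\hat\omega_\gamma{}^\gamma\wedge\hat\theta\wedge d\hat\theta
=2i\,\frac{G^2}{\Gamma^2}\,\big(\Gamma^2\beta\wedge\theta\wedge d\theta\big)-2\,\frac G\Gamma\,\iota_XdV .
\end{equation}

By Theorem \ref{JL}(a), the form $\Gamma^2\beta\wedge\theta\wedge d\theta$ has an expansion in terms homogeneous of degree $k-4$, whose coefficients are polynomials of weight $k$. The term $k=0$ vanishes: on $\H^2$ we have $\Gamma=12|\xi|^{-2}$ and $\xi$ is a CR function, so $\beta\equiv0$ modulo $\mathring\theta$. The terms $k=1,2$ vanish because $S(q)=0$. The integrals over $\de B_r$ of the terms $k=3,4$ are invariant polynomials of weights $3$ and $4$, so they vanish by Theorem \ref{JL}(b). The remainder contributes $O(r)$.

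Finally, the flux of a bounded horizontal field through $\de B_r$ is $O(r^5)$. By \eqref{X}, replacing $G/\Gamma$ by $1$ in the two terms of \eqref{integrand} thus changes their integrals by $O(r^2)$. Hence
\[
m_q=-2\lim_{r\to0}\oint_{\de\Omega_r}\iota_XdV,
\]
and \eqref{mass} follows from \eqref{flux}.\qed

\begin{remark}
In \cite{AHP} the mass enters as the constant term of an expansion $G=\Gamma+A+o(1)$. We do not need such an expansion, but whenever it holds we have $m_q=\frac23aA$. Indeed, $X=\Gamma\nabla_bg-g\nabla_b\Gamma$ near $q$, and $\Gamma$ is constant on $\de B_r$. By \eqref{e0}, the flux of $\nabla_bg$ out of $B_r$ is $\frac13\int_{B_r}(e_0+Rg)\,dV=O(r^5)$, so the first term contributes $O(r)$. The flux of the second term out of $B_r$ tends to $aA/3$.
\end{remark}

\end{document}
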